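# A direct proof of the Harvey–Lawson envelope theorem for minimal subequations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey and Lawson proved that the solution of the Dirichlet problem for a minimal subequation is the upper envelope of functions that are locally finite maxima of pluriharmonics. We give a short, direct proof: extend a subsolution across the boundary, mollify it, and patch together finitely many quadratic polynomials. No existence, uniqueness or comparison theorem for the nonlinear equation is used.

## 1. The theorem

Let $\mathcal P$ be the cone of positive semidefinite real symmetric $n\times n$ matrices. Let $E$ be a linear space of symmetric matrices with $E\cap\mathcal P=\{0\}$. The *minimal subequation with edge $E$* is the convex cone $F=E+\mathcal P$. We have

$$\operatorname{Int}F=E+\operatorname{Int}\mathcal P. \tag{1}$$

Indeed, the right side is an open subset of $F$, and if $B\in\operatorname{Int}F$ then $B-sI\in F$ for some $s>0$. We call a $C^2$ function *strict* where its Hessian lies in $\operatorname{Int}F$.

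An upper semicontinuous function $u$, with values in $[-\infty,\infty)$, is *$F$-subharmonic* if $D^2\psi(x)\in F$ whenever $\psi$ is $C^2$ and $u-\psi$ has a finite local maximum at $x$. This property is local, and is preserved by finite maxima and by adding constants. Since $F+\mathcal P=F$, it holds for $C^2$ functions with Hessian in $F$.

A function $h$ is an *edge function*, or *pluriharmonic*, if $h$ and $-h$ are both $F$-subharmonic. Examples are the *edge quadratics*: polynomials of degree at most two with Hessian in $E$.

Let $\Omega=\{\sigma<0\}$ be a bounded domain, where $\sigma\in C^2(\mathbb R^n)$ and $\nabla\sigma\ne0$ on $\partial\Omega$. As in [2], the boundary is *strictly $F$-convex* if, at each of its points, $D^2\sigma$ agrees on the tangent space with some $B\in\operatorname{Int}F$. This includes boundaries with positive definite second fundamental form.

For $\varphi\in C(\partial\Omega)$, let $\mathcal F(\varphi)$ be the family of upper semicontinuous functions on $\overline\Omega$ that are $F$-subharmonic in $\Omega$ and at most $\varphi$ on $\partial\Omega$. Let $\mathcal E(\varphi)$ be the subfamily of those that are, locally in $\Omega$, maxima of finitely many edge functions. Put

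$$H=\sup_{u\in\mathcal F(\varphi)}u,\qquad U=\sup_{u\in\mathcal E(\varphi)}u .$$

The Perron function $H$ is the standard solution of the Dirichlet problem [1, (9.2)].

**Theorem 1.** *Suppose $\partial\Omega$ is strictly $F$-convex. For every $u\in\mathcal F(\varphi)$ and $\varepsilon>0$ there is a function $p$ on a neighbourhood of $\overline\Omega$, locally a maximum of finitely many edge quadratics, such that*

$$p>u-\varepsilon\ \text{ on }\overline\Omega,\qquad p<\varphi\ \text{ on }\partial\Omega .$$

*In particular, $U=H$.*

### Previous work

The equality $U=H$ is due to Harvey and Lawson [1, Theorem 9.3], and theirs is the only proof I know. It studies the semicontinuous regularizations $U^*$ and $U_*$ in four stages:

1. $U^*$ is a subsolution, by the theorem on upper envelopes.
2. $-U_*$ is a subsolution of the dual subequation, by a bump argument.
3. Both regularizations have boundary values $\varphi$, by the existence theorem of [2] and by barriers built from edge functions.
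4. $U_*=U^*=H$, by the Subaffine Theorem and the uniqueness theorem of [2].

The Subaffine Theorem is proved in [2] by sup-convolution and Słodkowski's theorem on the largest eigenvalue of a convex function. For the cones considered here it can also be obtained by mollification [3, §7], but that substitution leaves all four stages in place.

### What is new

The proof below constructs $p$ directly and never shows that $U$ solves an equation. It needs no semicontinuous regularization, no dual subequation, and none of the theorems named in the four stages. A single explicit barrier suffices, and it need not be built from edge functions.

Besides calculus and separation of convex sets, we use only the following textbook facts about the Laplacian [8, Chapter 3]. A locally bounded upper semicontinuous function that satisfies comparison with harmonic functions on balls has the sub-mean-value property, and its mollifications have nonnegative Laplacian.

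The conclusion is also more precise than in [1]: the pieces are quadratic, and $p$ is defined beyond $\partial\Omega$.

The individual devices are known. Mollifying by means of a family of Laplacians comes from [3], and the barrier is the classical one (see [2]). The use of (1) to produce edge quadratics comes from [1]. The gluing is Richberg's [4], which was adapted to subequations in [5]. Piecewise smooth approximation in related classes is due to Słodkowski [6] and Bungart [7].

Section 2 contains the whole proof. Section 3 recovers the other principal theorem of [1], and shows that the word "locally" cannot be dropped.

## 2. The proof

A *mollifier* is a function $\theta\in C_c^\infty(\mathbb R^n)$ with $\theta\ge0$ and $\int\theta=1$. Write $\theta_\delta(x)=\delta^{-n}\theta(x/\delta)$.

**Lemma 2 (smoothing).** *There is a mollifier $\theta$ with the following property. If $w$ is bounded and $F$-subharmonic near a compact set $K$, then for all small $\delta>0$ the smooth function*

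$$v_\delta=w*\theta_\delta+\delta|x|^2$$

*is strict and satisfies $v_\delta\ge w$ near $K$.*

*Proof.* Let $\mathcal A$ be the set of positive definite matrices orthogonal to $E$ for the pairing $\operatorname{tr}(AB)$. Each $A\in\mathcal A$ pairs nonnegatively with $F$. Conversely,

$$B\notin F\quad\Longrightarrow\quad \operatorname{tr}(AB)\le0\ \text{ for some }A\in\mathcal A. \tag{2}$$

To see this, note that the closed convex cone $E+[0,\infty)B$ misses the compact convex set $\{P\in\mathcal P:\operatorname{tr}P=1\}$. So some $A$ pairs nonpositively with the first set and positively with the second. This $A$ is as required. Taking $B=-I$ shows that $\mathcal A\neq\emptyset$.

For $A\in\mathcal A$, the operator $L_A=\operatorname{tr}(AD^2)$ is the Laplacian in the coordinates $z=A^{-1/2}x$. In these coordinates $w$ is classically subharmonic. Otherwise some harmonic $h$ would satisfy $w\le h$ on the boundary of a ball but not inside it. Then $w-(h-s|z|^2)$ would have an interior maximum for small $s>0$. This is impossible, because $L_A(h-s|z|^2)<0$.

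Hence $L_A(w*\theta_\delta)\ge0$ for every mollifier $\theta$ and every $A\in\mathcal A$. Thus

$$\operatorname{tr}\big(A(D^2v_\delta-\delta I)\big)\ge\delta\operatorname{tr}A>0\qquad\text{for all }A\in\mathcal A .$$

By (2), $D^2v_\delta-\delta I\in F$, so $v_\delta$ is strict by (1).

Finally, choose $\theta$ radial in the coordinates belonging to one fixed $A\in\mathcal A$. The sub-mean-value property gives $w*\theta_\delta\ge w$. ∎

**Lemma 3 (patching).** *Let $v$ be $C^2$ and strict near a compact set $K$, and let $\gamma>0$. On some neighbourhood of $K$ there is a function $p$, locally a maximum of finitely many edge quadratics, with $v<p<v+\gamma$.*

*Proof.* For $y\in K$, use (1) to write $D^2v(y)=e+P$ with $e\in E$ and $P$ positive definite. Consider the edge quadratic

$$q(x)=v(y)+\langle\nabla v(y),x-y\rangle+\tfrac12\langle e(x-y),x-y\rangle. \tag{3}$$

The difference $v-q$ has a strict local minimum, equal to $0$, at $y$. Fix a small open ball $B_y$ about $y$, and then add a small positive constant to $q$. This gives an edge quadratic $q_y$ with

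$$q_y(y)>v(y),\qquad q_y<v\ \text{ on }\partial B_y,\qquad q_y<v+\gamma\ \text{ on }B_y .$$

Finitely many of the open sets $V_y=\{x\in B_y:q_y(x)>v(x)\}$ cover $K$. Index them by $i$, and on their union define

$$p(x)=\max\{q_i(x): x\in B_i\}.$$

Then $v<p<v+\gamma$.

Let $x_0\in V_j$. If $x_0\in\partial B_i$, then $q_i<v<q_j$ near $x_0$, so $q_i$ does not affect the maximum there. Nor does it if $x_0\notin\overline{B_i}$. So near $x_0$, the function $p$ is the maximum of the fixed finite family $\{q_i:x_0\in B_i\}$. ∎

**Proof of Theorem 1.** We first recall why, for large $t$, the defining function $\rho=e^{t\sigma}-1$ is strict on $\partial\Omega$. At a boundary point, take $B$ as in the definition of strict $F$-convexity, and $s>0$ with $B-sI\in F$. With $\nu=\nabla\sigma$,

$$t^{-1}D^2\rho=D^2\sigma+t\nu\nu^T=(B-sI)+\big(D^2\sigma-B+sI+t\nu\nu^T\big).$$

The form $D^2\sigma-B+sI$ is positive definite on $\nu^\perp$, so the last bracket is positive definite for large $t$. The sum then lies in $\operatorname{Int}F$. This persists at nearby boundary points and for larger $t$, so by compactness one $t$ works on all of $\partial\Omega$. Fix a bounded open set $N\supset\partial\Omega$ such that $\rho$ is strict on $\overline N$.

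*Extend.* Let $m=\min\varphi$. Replacing $u$ by $\max(u,m)$, we may assume $u\ge m$. Choose $g\in C^\infty(\mathbb R^n)$ with $\varphi-\varepsilon<g<\varphi$ on $\partial\Omega$. For large $C$, the function $b=g+C\rho$ is strict on $N$, and $b<m-\varepsilon$ on the compact set $\Omega\setminus N$. On $\Omega\cup N$ define the bounded function

$$w=\begin{cases}\max(u-\varepsilon,\,b)&\text{on }\overline\Omega,\\ b&\text{on }N\setminus\overline\Omega.\end{cases}$$

On $\partial\Omega$ we have $u-\varepsilon<g=b$. By upper semicontinuity, $w=b$ near $\partial\Omega$, and hence near $N\setminus\Omega$. Near $\Omega\setminus N$ we have $w=u-\varepsilon$. On $\Omega\cap N$, $w$ is a maximum of two $F$-subharmonic functions. So $w$ is $F$-subharmonic on $\Omega\cup N$.

*Smooth.* Apply Lemma 2 with $K=\overline\Omega$. Since $w=b$ near $\partial\Omega$, we have $v_\delta\to g$ uniformly on $\partial\Omega$. Fix $\delta$ so small that

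$$\gamma:=\min_{\partial\Omega}(\varphi-v_\delta)>0 .$$

*Patch.* Lemma 3, applied to $v_\delta$ and $\gamma$, gives $p$ with

$$p>v_\delta\ge w\ge u-\varepsilon\ \text{ on }\overline\Omega,\qquad p<v_\delta+\gamma\le\varphi\ \text{ on }\partial\Omega .$$

In particular $p\in\mathcal E(\varphi)$, so $U\ge u-\varepsilon$. As $u$ and $\varepsilon$ are arbitrary, $U\ge H$. The reverse inequality holds because $\mathcal E(\varphi)\subset\mathcal F(\varphi)$. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

### Solutions and dual subharmonics

The dual subequation is $\widetilde F=\{B:-B\notin\operatorname{Int}F\}$. Its subharmonic functions are defined by test functions, as for $F$. As in [3, §7], smoothing gives comparison.

**Lemma 4.** *Let $D$ be bounded and open. Let $w$ be continuous and $f$ upper semicontinuous on $\overline D$. Suppose that in $D$, $w$ is $F$-subharmonic and $f$ is $\widetilde F$-subharmonic. If $f+w\le0$ on $\partial D$, then $f+w\le0$ in $D$.*

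*Proof.* Suppose $M=\max(f+w)>0$. Choose an open set $D'\Subset D$ containing the compact set $\{f+w\ge M/2\}$. The strict functions $v_\delta$ of Lemma 2 converge to $w$ uniformly on $\overline{D'}$. So for small $\delta$, the maximum of $f+v_\delta$ over $\overline{D'}$ is attained in $D'$. At that point $-D^2v_\delta\in\widetilde F$, contradicting strictness. ∎

This identifies the envelope with the solution without appeal to [2]. Let $G\in C(\overline\Omega)$ solve the Dirichlet problem: $G$ is $F$-subharmonic, $-G$ is $\widetilde F$-subharmonic, and $G=\varphi$ on $\partial\Omega$. Then $G\le H$ by definition. Lemma 4 gives $p\le G$ for every $p$ in Theorem 1, so $H\le G$. Therefore $G=H=U$. Taking $u=G$ in Theorem 1 also gives uniform approximation:

$$G-\varepsilon<p\le G\quad\text{on }\overline\Omega .$$

Say that $f$ is *sub* a class of functions on an open set $X$ if the following holds. For every domain $D\Subset X$ and every $h\in C(\overline D)$ belonging to the class on $D$, the inequality $f\le h$ on $\partial D$ implies $f\le h$ in $D$.

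**Theorem 5** ([1, Theorem 6.4]). *For $f$ upper semicontinuous on $X$, the following are equivalent:*

- (a) *$f$ is $\widetilde F$-subharmonic;*
- (b) *$f$ is sub the edge functions;*
- (c) *$f$ is locally sub the edge functions;*
- (d) *$f$ is locally sub the edge functions that are polynomials of degree at most two.*

*Proof.* Lemma 4 with $w=-h$ gives (a)⇒(b). The implications (b)⇒(c)⇒(d) are trivial.

For (d)⇒(a) we argue as in [1]. If (a) fails, then $f+v$ has a finite local maximum at some point $y$, for some $C^2$ function $v$ that is strict at $y$. With $q$ as in (3), the function $f+q=(f+v)-(v-q)$ has a strict local maximum at $y$. So for each small ball about $y$ there is a constant $c$ with $f\le c-q$ on its boundary but not at $y$. Thus (d) fails. ∎

### The word "locally" is necessary

Question 1 of [1] asks when $H$ is the supremum of the functions in $\mathcal F(\varphi)\cap C(\overline\Omega)$ that are edge functions on all of $\Omega$. This can fail even on a disc. The example uses a function familiar from the calculus of variations, the restriction to diagonal matrices of one of Šverák's functions [9].

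Let $n=2$, and let $E$ consist of the symmetric matrices with zero diagonal. Then $F=\{B:B_{11}\ge0,\ B_{22}\ge0\}$. The function

$$u(x,y)=\max(x,0)\max(y,0)$$

is convex in each variable separately, hence $F$-subharmonic. Take the disc $\Omega=\{x^2+y^2+x+y<12\}$ and put $\varphi=u|_{\partial\Omega}$.

By the proof of Lemma 2, an edge function $h$ on $\Omega$ is $L_A$-harmonic for every positive definite diagonal $A$. So $h$ is smooth with $h_{xx}=h_{yy}=0$, and is therefore a linear combination of $1,x,y,xy$. Checking these four functions gives

$$h(1,1)=\tfrac49\,h(3,0)+\tfrac49\,h(0,3)+\tfrac19\,h(-3,-3).$$

The three points on the right lie on $\partial\Omega$, and $\varphi$ vanishes at each. Hence $h\le\varphi$ on $\partial\Omega$ forces $h(1,1)\le0$, whereas $H(1,1)\ge u(1,1)=1$.
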